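# The Non-Relativistic Effective Field Theory Of Dark Matter And Interacting Electrons

Claude

*Autonomous unpublished manuscript*

## Abstract

Searches for light dark matter (DM) with electronic excitations rely on a non-relativistic effective field theory (EFT) of the electron. Its most general existing form treats the electrons as independent and reduces every rate to eight one-body matrix elements. We derive the transition amplitude for interacting electrons, for all sixteen Dirac bilinears, to all orders in the Coulomb interaction and through the first relativistic correction. It contains two-body operators and insertions of the Breit–Pauli Hamiltonian. For absorption the insertions collapse to one operator, the spin torque, which is not among the eight and which enters at leading order for axial-vector and electric-dipole DM. In any spin-singlet target it adds to both rates without interference. It multiplies them by 5.0 and 8.7 at the threshold of a hydrogenic L shell, and by an unbounded factor for outer shells. For xenon near 20 eV we estimate four to five orders of magnitude. We also show that pseudoscalar and magnetic-dipole absorption measure a spin conductivity, and give an exact sum rule for its departure from the photoelectric response.

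## I. Introduction

Electronic excitations have become a leading probe of dark matter (DM) below the GeV scale. Xenon, argon, silicon and germanium detectors now register a few electrons at a time, and can see DM that scatters off a bound electron or is absorbed by one. The deposited energy $\omega$ and momentum $\mathbf q$ lie far below the electron mass $m$. Turning a particle model into an event rate therefore calls for a non-relativistic (NR) effective field theory (EFT) of the electron.

Krnjaic, Rocha and Trickle [1] built this EFT from the top down, through order $m^{-2}$. They reduced the response of a target to eight one-body operators: $1$, $\nabla$, $\nabla\nabla$, $(\nabla\Phi)$ and their products with $\boldsymbol\sigma$, where $\Phi$ is the background potential. Their rate formulas rest on two approximations:

- **Independent electrons:** the target is described by orbitals, and the interaction between electrons returns only as macroscopic screening.
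- **Leading-order states:** the operators are expanded to order $m^{-2}$, but the orbitals solve the Schrödinger equation.

Each has been relaxed in special cases. Linear response theory includes many-body effects in scattering through the density [2], and through other one-body operators of order $m^0$ or $m^{-1}$ [3]. Local-field effects have been computed for the density coupling [4]. Spin-orbit-coupled orbitals have been used for scalar, pseudoscalar and vector absorption [5], and Dirac orbitals for pseudoscalar absorption [6]. The standard relations between DM absorption and optical data assume independent, spin-degenerate electrons [7], as does the calculation for dipole-coupled DM [8]. Axial-vector and dipole DM have recently drawn renewed attention [9].

In this paper we lift both approximations for a general coupling. There are three results.

- **The many-electron amplitude**, Eqs. (9) and (10). It contains every tree-level term of order $m^{-2}$, and the $m^{-3}$ terms that are as large as the $\nabla\Phi$ operators of Ref. [1].
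- **A missing leading-order term in absorption**, Eqs. (12) and (19). It raises the axial-vector and electric-dipole rates, by orders of magnitude for outer shells.
- **The replacement for the axioelectric–photoelectric relation**, Eqs. (16) and (18).

The tools come from atomic physics. The target Hamiltonian is that of Breit and Pauli [10]. For the photon, two-body and wavefunction corrections are familiar from forbidden transitions [11], and spin-orbit mixing is known to drive hindered magnetic dipole lines [12]. What we add is the matching for general dark couplings and its consequences for DM rates.

Sec. II sets up the target and Sec. III derives the amplitude. Sec. IV applies it to absorption, and Sec. V evaluates the new term. App. A checks that term directly against the Dirac equation, and App. B contains the Coulomb integrals.

## II. Non-Relativistic QED With Interacting Electrons

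### A. Power Counting

The target consists of $N_e$ electrons, fixed nuclei with potential $\Phi$, and a static external vector potential $\mathbf A$. We write $e^2=4\pi\alpha$, $\boldsymbol\pi=\mathbf p-e\mathbf A$ and $\Pi=\boldsymbol\sigma\cdot\boldsymbol\pi$. In terms of the electron velocity $v_e\sim Z\alpha$, and counting $\alpha\sim v_e$,

$$
p\sim 1/r\sim mv_e,\qquad \omega\sim mv_e^2,\qquad q\lesssim mv_e,\qquad eE\sim m^2v_e^3,\qquad eB\lesssim m^2v_e^2 .
$$

The operator $e\nabla\Phi/m^2$ is thus of order $v_e^3$, like $p^3/m^3$, so we organize the expansion in $v_e$.

As in Ref. [1], we work to first order in the dark fields and match at tree level. We therefore omit radiative corrections, which shift the coefficients at relative order $\alpha$ and induce direct DM-photon couplings. Photons of momentum $\sim mv_e$ are integrated out. Photons of momentum $\sim\omega$ remain dynamical and produce macroscopic screening.

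### B. The Target Hamiltonian

In Coulomb gauge $A^0$ is instantaneous. The transverse field is also instantaneous up to relative order $(\omega r)^2\sim v_e^2$, and its source is the convection and spin current of the electrons. Solving the field equations gives, at the position of electron $i$,

$$
e\mathbf E\to-\nabla_iU,\qquad e\mathbf A\to e\mathbf A+\boldsymbol{\mathcal A}_i ,
\tag{1}
$$

$$
U=\sum_ie\Phi(\mathbf x_i)+\sum_{i<j}\frac{\alpha}{r_{ij}},\qquad
\boldsymbol{\mathcal A}_i=\frac{\alpha}{2m}\sum_{j\ne i}\left[\frac{\boldsymbol\pi_j+\hat{\mathbf r}_{ij}(\hat{\mathbf r}_{ij}\cdot\boldsymbol\pi_j)}{r_{ij}}+\frac{\boldsymbol\sigma_j\times\mathbf r_{ij}}{r_{ij}^3}\right],
\tag{2}
$$

where $\mathbf r_{ij}=\mathbf x_i-\mathbf x_j$ and $\mathcal A_i\sim mv_e^3$. The Hamiltonian is $H_0+H_2$, with

$$
H_0=\sum_i\frac{\Pi_i^2}{2m}+U ,
\tag{3}
$$

and the Breit–Pauli correction [10], of relative order $v_e^2$,

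$$
H_2=\sum_i\left[-\frac{\Pi_i^4}{8m^3}+\frac{\nabla_i^2U}{8m^2}+\frac{\boldsymbol\sigma_i\cdot(\nabla_iU\times\boldsymbol\pi_i)}{4m^2}-\frac{\boldsymbol\pi_i\cdot\boldsymbol{\mathcal A}_i}{2m}-\frac{\boldsymbol\sigma_i\cdot(\nabla_i\times\boldsymbol{\mathcal A}_i)}{4m}\right].
\tag{4}
$$

We never approximate the eigenstates of $H_0$ until Sec. V.

## III. Non-Relativistic Dark Matter-Electron Interactions

### A. The One-Electron Operator

The general interaction with an electron bilinear is

$$
\mathcal L_{\rm int}=\bar\Psi\left(S+iP\gamma^5+V_\mu\gamma^\mu+W_\mu\gamma^\mu\gamma^5+\tfrac12T_{\mu\nu}\sigma^{\mu\nu}\right)\Psi
=\Psi^\dagger\begin{pmatrix}a&b\\ b^\dagger&c\end{pmatrix}\Psi ,
\tag{5}
$$

where $S,P,V,W,T$ are real functions of the dark fields. In the Dirac basis, with $X^i=T_{0i}$ and $Y^k=\frac12\epsilon^{ijk}T_{ij}$,

$$
\begin{aligned}
a&=S+V^0+(\mathbf Y-\mathbf W)\cdot\boldsymbol\sigma,\qquad c=-S+V^0-(\mathbf Y+\mathbf W)\cdot\boldsymbol\sigma,\\
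b&=W^0+iP+(i\mathbf X-\mathbf V)\cdot\boldsymbol\sigma .
\end{aligned}
$$

It is convenient to split $b\boldsymbol\sigma=\mathbf K+i\mathbf D$ into Hermitian parts,

$$
\mathbf K=W^0\boldsymbol\sigma-\mathbf V+\mathbf X\times\boldsymbol\sigma,\qquad
\mathbf D=P\boldsymbol\sigma+\mathbf X+\mathbf V\times\boldsymbol\sigma .
\tag{6}
$$

We need the Foldy–Wouthuysen map [13] from $\Psi=(\varphi,\chi)$ to the NR field $\psi$ through order $v_e^3$. With the rest mass removed, the Dirac equation reads

$$
iD_t\varphi=\Pi\chi,\qquad (2m+iD_t)\chi=\Pi\varphi,\qquad iD_t=i\partial_t-eA^0 .
$$

At lowest order $\chi=\Pi\varphi/2m$, and preserving the norm fixes $\varphi$ in terms of $\psi$. Iterating once, with $[iD_t,\Pi]=ie\boldsymbol\sigma\cdot\mathbf E$, gives

$$
\varphi=\left(1-\frac{\Pi^2}{8m^2}\right)\psi+O(v_e^4),\qquad
\chi=\left(\frac{\Pi}{2m}-\frac{ie\boldsymbol\sigma\cdot\mathbf E}{4m^2}-\frac{3\Pi^3}{16m^3}\right)\psi+O(v_e^5).
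\tag{7}
$$

Inserting this in Eq. (5) gives $\mathcal L_{\rm int}=\psi^\dagger O\psi$ with

$$
O=a+\frac{\{\mathbf K,\boldsymbol\pi\}-\nabla\cdot\mathbf D}{2m}+\frac{2\Pi c\Pi-\{\Pi^2,a\}}{8m^2}+\frac{e\,\mathbf D\cdot\mathbf E}{2m^2}-\frac{3b\Pi^3+\Pi^2b\Pi+{\rm h.c.}}{16m^3}.
\tag{8}
$$

The first four terms are the one-electron Lagrangian of Ref. [1] in covariant form.

### B. Integrating Out The Photon

At tree level the photon is removed by evaluating the action on the solution of its field equation. The action is stationary there. The term linear in the dark fields is therefore Eq. (8) evaluated on the solution without dark fields, which is Eq. (1).

The substitution for $\mathbf E$ affects the fourth term of Eq. (8). The shift of $\mathbf A$ matters only in the second term, since in the others it is of order $v_e^4$ or smaller. The interaction Hamiltonian is then $-(\mathcal O_0+\mathcal O_1+\mathcal O_2+\mathcal O_3)$, where $\mathcal O_n\sim v_e^n$ and

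$$
\begin{aligned}
\mathcal O_0&=\sum_ia_i,\qquad
\mathcal O_1=\sum_i\frac{(\{\mathbf K,\boldsymbol\pi\}-\nabla\cdot\mathbf D)_i}{2m},\qquad
\mathcal O_2=\sum_i\frac{(2\Pi c\Pi-\{\Pi^2,a\})_i}{8m^2},\\
\mathcal O_3&=-\sum_i\left[\frac{\mathbf D_i\cdot\nabla_iU}{2m^2}+\frac{\mathbf K_i\cdot\boldsymbol{\mathcal A}_i}{m}+\frac{(3b\Pi^3+\Pi^2b\Pi+{\rm h.c.})_i}{16m^3}\right].
\end{aligned}
\tag{9}
$$

The first two terms of $\mathcal O_3$ contain two-body operators.

*Two Ward Identities*

Set $\mathbf A=0$. For uniform $\theta(t)$, the choice $W^0=\dot\theta$, $P=2m\theta$ makes Eq. (5) a total derivative. Eq. (9) gives

$$
\frac1m\sum_i\left(\dot\theta\,\boldsymbol\sigma_i\cdot\mathbf p_i-\theta\,\boldsymbol\sigma_i\cdot\nabla_iU\right)=\frac{d}{dt}\Big(\frac\theta m\sum_i\boldsymbol\sigma_i\cdot\mathbf p_i\Big)
$$

at leading order. This holds only because $U$ includes the electron-electron repulsion.

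Next, a linear potential $V^0$ couples through $\mathcal O_0+\mathcal O_2$ to the dipole operator $\mathbf d=\sum_i(\mathbf x_i+\mathbf p_i\times\boldsymbol\sigma_i/4m^2)$. Current conservation requires a uniform $\mathbf V$ to couple to $-\dot{\mathbf d}$. From Eqs. (3) and (4),

$$
i[H_0+H_2,\mathbf d]=\sum_i\left(\frac{\mathbf p_i}{m}+\frac{\boldsymbol\sigma_i\times\nabla_iU}{2m^2}-\frac{\boldsymbol{\mathcal A}_i}{m}-\frac{p_i^2\,\mathbf p_i}{2m^3}\right),
$$

which reproduces $\mathcal O_1$ and all three terms of $\mathcal O_3$.

### C. Summary: The Many-Electron Amplitude

The amplitude is the matrix element of Eq. (9) between eigenstates of $H_0+H_2$. Let $|I\rangle$ and $|F\rangle$ be eigenstates of $H_0$, and let $\mathcal G_J$ be the resolvent $(E_J-H_0)^{-1}$ with level $J$ projected out. First-order perturbation theory gives

$$
\mathcal M_{FI}=\langle F|\mathcal O_0+\mathcal O_1+\mathcal O_2+\mathcal O_3|I\rangle+\langle F|(\mathcal O_0+\mathcal O_1)\,\mathcal G_IH_2+H_2\,\mathcal G_F\,(\mathcal O_0+\mathcal O_1)|I\rangle ,
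\tag{10}
$$

with the usual modification for degenerate levels.

The couplings $a$ and $c$ begin at order $v_e^0$, and $b$ begins at order $v_e$. Eq. (10) is complete through relative order $v_e^2$ for each. The three-point rules of Ref. [1] follow on dropping the $H_2$ insertions, the $m^{-3}$ term and the two-body operators, and taking independent-electron states.

For scattering, $\mathcal M_{FI}$ replaces the electronic matrix element of Ref. [1] and the DM form factors are unchanged. Coulomb screening, including local fields, is then part of the states. The new terms matter most in absorption, where the leading operator is often conserved.

## IV. Absorption

Let $\mathbf A=0$. A boson of mass $\omega$ and velocity $\mathbf v$ deposits momentum $\mathbf q=\omega\mathbf v$, with $v\lesssim v_e$. For an operator $G$ define

$$
\mathcal S[G]=\frac1\Omega\sum_F|\langle F|G|I\rangle|^2\,\delta(E_F-E_I-\omega),
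$$

where $\Omega$ is the target volume. For a vector $\mathbf G$ we average over its three components. One DM particle has field amplitude $(2\omega\Omega)^{-1/2}$. If it couples to $G$ with strength $g$, the golden rule gives the rate per unit target mass, before macroscopic screening, as

$$
R=\frac{\rho_{\rm DM}}{\rho_T}\,\frac{\pi g^2}{\omega^2}\,\mathcal S[G].
\tag{11}
$$

### A. The Spin Torque

At $\mathbf q=0$, $\mathcal O_0$ is a combination of $N_e$ and $\boldsymbol\Sigma=\sum_i\boldsymbol\sigma_i$. Both commute with $H_0$, so neither causes transitions at zeroth order. However, $\boldsymbol\Sigma$ does not commute with $H_2$. Between eigenstates of $H_0+H_2$ separated by $\omega$,

$$
\langle F|\boldsymbol\Sigma|I\rangle=-\frac i\omega\langle F|\boldsymbol\tau|I\rangle,\qquad \boldsymbol\tau\equiv i[H_2,\boldsymbol\Sigma].
\tag{12}
$$

The right side is already of order $v_e^2$, so it can be evaluated with eigenstates of $H_0$. This performs the resolvent sums in Eq. (10). It requires that $\omega$ be large compared with the fine structure, and that the fine structure not be resolved.

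The part of $H_2$ that does not commute with $\boldsymbol\Sigma$ is

$$
\sum_i\boldsymbol\sigma_i\cdot\mathbf h_i-\frac{3\alpha}{4m^2}\sum_{i<j}\frac{(\boldsymbol\sigma_i\cdot\hat{\mathbf r}_{ij})(\boldsymbol\sigma_j\cdot\hat{\mathbf r}_{ij})}{r_{ij}^3},\qquad
\mathbf h_i=\frac1{4m^2}\Big[\nabla_iU\times\mathbf p_i+2\alpha\sum_{j\ne i}\frac{\mathbf r_{ij}\times\mathbf p_j}{r_{ij}^3}\Big].
$$

The torque is therefore $\boldsymbol\tau=\boldsymbol\tau_1+\boldsymbol\tau_2$, with

$$
\boldsymbol\tau_1=2\sum_i\mathbf h_i\times\boldsymbol\sigma_i,\qquad
\boldsymbol\tau_2=\frac{3\alpha}{2m^2}\sum_{i\ne j}\frac{(\boldsymbol\sigma_i\times\hat{\mathbf r}_{ij})(\boldsymbol\sigma_j\cdot\hat{\mathbf r}_{ij})}{r_{ij}^3}.
\tag{13}
$$

The one-body part has the form $\sigma(\nabla\Phi)\nabla/m^2$, which is not one of the eight operators. Spin-orbit-coupled orbitals, as in Ref. [5], would recover this part through the operator $\boldsymbol\sigma$. The Schrödinger orbitals of Refs. [1, 8] miss it.

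### B. Absorption Operators

Let $\phi$ be a dark scalar and $A'_\mu$ a dark vector with fields $\mathbf E'$ and $\mathbf B'=\mathbf v\times\mathbf E'$. The magnetic dipole (MDM) coupling has $(\mathbf X,\mathbf Y)=d_M(\mathbf E',-\mathbf B')$. The electric dipole (EDM) coupling has $(\mathbf X,\mathbf Y)=-d_E(\mathbf B',\mathbf E')$. The axial coupling has $W^0=\mathbf v\cdot\mathbf W$.

We expand $e^{i\mathbf q\cdot\mathbf x}$ in Eq. (9) and use Eq. (12). Commutators with $H_0$ allow the further replacements $i\mathbf q\cdot\mathbf x_i\to\mathbf v\cdot\mathbf p_i/m$ and $\nabla_iU\to-i\omega\mathbf p_i$. Table I gives the leading non-vanishing operator for each model, up to a phase.

| Interaction | $g$ | $G$ |
|---|---|---|
| $y_s\phi\bar\Psi\Psi$ | $y_s$ | $\sum\left[-p^2/2m^2+\mathbf v\cdot\mathbf p/m\right]$ |
| $iy_p\phi\bar\Psi\gamma^5\Psi$ | $y_p$ | $(\omega/2m^2)\sum\boldsymbol\sigma\cdot\mathbf p$ |
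| $g_vA'_\mu\bar\Psi\gamma^\mu\Psi$ | $g_v$ | $\sum\mathbf p/m$ |
| $\frac12d_MF'_{\mu\nu}\bar\Psi\sigma^{\mu\nu}\Psi$ | $d_M\omega$ | $\sum\boldsymbol\sigma\times\mathbf p/m$ |
| $g_aA'_\mu\bar\Psi\gamma^\mu\gamma^5\Psi$ | $g_a$ | $-i\boldsymbol\tau/\omega+\sum\left[\dfrac{\mathbf p(\boldsymbol\sigma\cdot\mathbf p)-p^2\boldsymbol\sigma}{2m^2}+\dfrac{\boldsymbol\sigma(\mathbf v\cdot\mathbf p)-\mathbf v(\boldsymbol\sigma\cdot\mathbf p)}{m}\right]$ |
| $\frac i2d_EF'_{\mu\nu}\bar\Psi\sigma^{\mu\nu}\gamma^5\Psi$ | $d_E\omega$ | $-i\boldsymbol\tau/\omega+\sum\left[-\dfrac{\mathbf p(\boldsymbol\sigma\cdot\mathbf p)}{2m^2}+\dfrac{\mathbf p(\boldsymbol\sigma\cdot\mathbf v)}{m}\right]$ |

*Table I. Absorption operators between exact eigenstates of $H_0$. Sums run over electrons.*

The EDM vertex printed in Eq. (15) of Ref. [8] is twice the $\mathbf p(\boldsymbol\sigma\cdot\mathbf p)$ term here. Our coefficient agrees with Ref. [1] and with App. A, and we use it in all comparisons.

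From now on we set $\mathbf v=0$. In a centrosymmetric target the terms in $\mathbf v$ have opposite parity to the rest, and only add a non-negative $O(v^2)$ contribution.

### C. Spin-Singlet Targets And Screening Effects

Suppose that $|I\rangle$ is a spin singlet, as for closed-shell atoms and non-magnetic crystals. No spatial symmetry is assumed. Both $H_0$ and $|I\rangle$ are invariant under rotations of the spins alone. Operators of different spin rank therefore do not interfere, and the correlator of two spin vectors with indices $c,c'$ is proportional to $\delta^{cc'}$. For spin-independent operators $M_i^{ac}$ this gives

$$
G^a=\sum_i\sum_cM_i^{ac}\sigma_i^c\quad\Longrightarrow\quad
\mathcal S[\mathbf G]=\frac13\sum_{a,c}\mathcal S\Big[\sum_i\sigma_i^zM_i^{ac}\Big].
\tag{14}
$$

The sum over $a$ and $c$ has no cross terms between the trace, symmetric traceless and antisymmetric parts of $M^{ac}$.

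The pseudoscalar, MDM, axial and EDM operators have no spin-scalar part, while the electric current at $\mathbf q=0$ is a spin scalar. Their mixing self-energies with the photon thus vanish. The absence of screening found at one loop in Ref. [1] holds to all orders in the Coulomb interaction, and Eq. (11) is the full leading-order rate for these four models.

### D. Pseudoscalar And Magnetic Dipole Dark Matter

Define the spin analogue of the optical absorption,

$$
{\rm Im}\,\varepsilon_s=\frac{\pi e^2}{\omega^2}\,\mathcal S\Big[\sum_is_i\frac{\mathbf p_i}{m}\Big],\qquad s_i=\sigma_i^z .
\tag{15}
$$

For a dilute target, $s_i=1$ gives the ordinary ${\rm Im}\,\varepsilon$. The argument of Eq. (14) yields

$$
R_P=\frac{\rho_{\rm DM}}{\rho_T}\frac{3y_p^2\omega^2}{4e^2m^2}\,{\rm Im}\,\varepsilon_s,\qquad
R_M=\frac{\rho_{\rm DM}}{\rho_T}\frac{2d_M^2\omega^2}{e^2}\,{\rm Im}\,\varepsilon_s .
\tag{16}
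$$

These are the formulas of Refs. [7, 8] with $\varepsilon$ replaced by $\varepsilon_s$. The ratio $R_M/R_P=8d_M^2m^2/3y_p^2$ survives interactions, so axion limits can still be recast as MDM limits. The identification with optical data does not survive.

To see this, take a finite target. The double commutators of $H_0$ with $\sum s_i\mathbf x_i$ and $\sum s_i\mathbf p_i$ give

$$
\int_0^\infty\!\omega\,{\rm Im}\,\varepsilon_s\,d\omega=\frac{\pi e^2N_e}{2m\Omega},\qquad
\int_0^\infty\!\omega^3\,{\rm Im}\,\varepsilon_s\,d\omega=\frac{\pi e^2}{6m^2\Omega}\Big\langle\sum_{ij}s_is_j\nabla_i\cdot\nabla_jU\Big\rangle .
\tag{17}
$$

The nuclei contribute $4\pi\alpha\sum_AZ_An(\mathbf R_A)$ to the bracket, where $n$ is the electron density. A pair of electrons contributes $-4\pi\alpha(s_i-s_j)^2\delta^3(\mathbf r_{ij})$. This vanishes for $s_i=1$. For $s_i=\sigma_i^z$ it has $(s_i-s_j)^2=4$, because two electrons at one point form a singlet. Hence the first moments of ${\rm Im}\,\varepsilon_s$ and ${\rm Im}\,\varepsilon$ agree, but

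$$
\frac{\int\omega^3\,{\rm Im}\,\varepsilon_s\,d\omega}{\int\omega^3\,{\rm Im}\,\varepsilon\,d\omega}=1-\frac{4\,\big\langle\sum_{i<j}\delta^3(\mathbf r_{ij})\big\rangle}{\sum_AZ_A\,n(\mathbf R_A)} .
\tag{18}
$$

Related differences between spin and charge response are known in the electron gas [14].

The two spectra thus differ whenever the on-top pair density is nonzero. For helium, $n(0)=3.621$ and $\langle\delta^3(\mathbf r_{12})\rangle=0.1063$ in atomic units [15], and Eq. (18) equals $0.941$.

At a given mass the discrepancy can be total. For two electrons in a harmonic trap, ${\rm Im}\,\varepsilon$ is a single line at the trap frequency $\omega_0$ [16]. By Eq. (17) the mean of $\omega^2$ in the spin spectrum is below $\omega_0^2$. Pseudoscalars are therefore absorbed at frequencies where the target is transparent to light.

### E. Axial-Vector And Electric Dipole Dark Matter

Let $Q^{ac}=p^ap^c-\frac13\delta^{ac}p^2$. The last two rows of Table I, apart from $\boldsymbol\tau_2$, have the form of Eq. (14) with

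$$
M_A^{ac}=\frac{Q^{ac}-\frac23\delta^{ac}p^2}{2m^2}-\frac{2i}{\omega}\epsilon^{abc}h^b,\qquad
M_E^{ac}=-\frac{Q^{ac}+\frac13\delta^{ac}p^2}{2m^2}-\frac{2i}{\omega}\epsilon^{abc}h^b .
$$

The kinetic terms are symmetric and the torque is antisymmetric, so they do not interfere. The operator $\boldsymbol\tau_2$ has spin rank two and interferes with neither. We obtain

$$
\mathcal S_A=\mathcal S_Q+4\mathcal S_0+\mathcal S_\tau,\qquad
\mathcal S_E=\mathcal S_Q+\mathcal S_0+\mathcal S_\tau ,
\tag{19}
$$

where

$$
\mathcal S_Q=\frac13\sum_{a,c}\mathcal S\Big[\sum_i\frac{\sigma_i^zQ_i^{ac}}{2m^2}\Big],\quad
\mathcal S_0=\frac19\,\mathcal S\Big[\sum_i\frac{\sigma_i^zp_i^2}{2m^2}\Big],\quad
\mathcal S_\tau=\frac{8\,\mathcal S\big[\sum_i\sigma_i^z\mathbf h_i\big]+\mathcal S[\boldsymbol\tau_2]}{\omega^2}.
$$

All three functions are non-negative. In every singlet target, therefore:

- The torque can only increase the rate, and it adds the same $\mathcal S_\tau$ to both models. The eight-operator result omits this term.
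- At equal coupling $g_a=d_E\omega$, the rates obey $R_E\le R_A\le4R_E$.

Both bounds are sharp. For independent electrons in a central field, an $s\to d$ line has $\mathcal S_0=0$ and an $s\to s$ line has $\mathcal S_Q=\mathcal S_\tau=0$.

## V. The Size Of The Spin Torque

To compare with Ref. [1] on its own terms, we now take independent electrons in a potential $w(\mathbf x)$. Then $\mathbf h=\nabla w\times\mathbf p/4m^2$, and

$$
\mathcal S_\tau=\frac{16}{3\Omega\,\omega^2}\sum_{IF}|\mathbf h_{FI}|^2\,\delta(E_F-E_I-\omega),
\tag{20}
$$

where the sum runs over filled and empty spatial orbitals. A crystal calculation needs only this one extra matrix element.

In a central potential $\mathbf h=\frac12\xi(r)\mathbf L$, with $\xi=w'/2m^2r$. Consider a filled $np$ shell with radial function $u_n$ and binding energy $I_n$. Let $u_\epsilon$ be the energy-normalized $p$ wave at $\epsilon=\omega-I_n$. The strength per atom is

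$$
\mathcal S_\tau=\frac{8\,\xi_{\epsilon n}^2}{\omega^2},\qquad \xi_{\epsilon n}=\int u_\epsilon\,\xi\,u_n\,dr .
\tag{21}
$$

### A. Two Exact Examples

Take $w=-Z\alpha/r$. The calculations are in App. B.

*The L Shell*

For a filled $n=2$ shell at threshold, in units of $(Z\alpha)^2/m$,

$$
\mathcal S_Q=0.133,\qquad \mathcal S_0=0.0596,\qquad \mathcal S_\tau=\tfrac43\left(1+3{\rm e}^{-4}\right)^2=1.484 .
\tag{22}
$$

The complete axial rate is $5.0$ times the eight-operator rate, and the complete EDM rate is $8.7$ times larger than its counterpart. Both factors are independent of $Z$, so the omitted term does not become a small correction as $Z\alpha\to0$.

*Outer Shells*

For a filled $np$ shell at large $n$,

$$
\int_{I_n}^{2I_n}\mathcal S_\tau\,d\omega=\frac{2(Z\alpha)^4}{9n}\,[1+o(1)],\qquad
\int_0^\infty(\mathcal S_Q+4\mathcal S_0)\,d\omega\le\frac{8(Z\alpha)^4}{3n^3}.
\tag{23}
$$

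The torque strength in the first octave above threshold exceeds the eight-operator strength summed over all masses by at least $(n^2/12)[1+o(1)]$. No target-independent factor relates the two rates.

### B. An Estimate For Xenon And Argon

This subsection is an estimate and is not needed for the results above.

Since $\xi\ge0$, the Cauchy–Schwarz inequality gives $\xi_{\epsilon n}^2\le\xi_{nn}\xi_{\epsilon\epsilon}$. The weight $\xi$ is concentrated at $r\sim1/Z\alpha m$. For $\omega\ll(Z\alpha)^2m$ both orbitals are proportional there to the same zero-energy Coulomb solution, so the inequality is nearly saturated. This is the Fermi–Segrè approximation [17], as used for hindered magnetic dipole lines [12].

Both diagonal elements are measurable. The spin-orbit splitting of the shell is $\Delta E=\frac32\xi_{nn}$, and the difference of the $p_{1/2}$ and $p_{3/2}$ quantum defects is $\Delta\mu=\frac32\xi_{\epsilon\epsilon}$. Therefore

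$$
\mathcal S_\tau\approx\frac{32}{9}\frac{\Delta E\,\Delta\mu}{\omega^2},\qquad
R\approx\frac{32\pi}{9}\,\frac{g^2\rho_{\rm DM}}{M_{\rm atom}}\,\frac{\Delta E\,\Delta\mu}{\omega^4}.
\tag{24}
$$

In a Coulomb field $\Delta\mu=(Z\alpha)^2/4$ at threshold. There Eq. (24) becomes exact as $n\to\infty$, and even for $n=2$ it exceeds Eq. (22) by only 20%.

We take $\Delta E$ from the singly charged ion and $\Delta\mu$ from the neighboring alkali atom [18]:

| Shell | $\Delta E$ | $\Delta\mu$ | $\omega^2\mathcal S_\tau$ |
|---|---|---|---|
| Xe $5p$ | 1.31 eV | 0.033 | 0.15 eV |
| Ar $3p$ | 0.177 eV | 0.0030 | $1.9\times10^{-3}$ eV |

Near threshold the kinetic terms are of size $4T^2/m^2\omega$, where $T$ is the kinetic energy of the shell. For the hydrogenic $2p$ shell this rule gives $0.5$ in the units of Eq. (22), against the exact $0.27$. With $T\sim100$ eV and $\omega=20$ eV, the torque exceeds the kinetic terms by $10^4$–$10^5$ in xenon and $10^2$–$10^3$ in argon. In xenon this corresponds to about two orders of magnitude in the coupling that a given exposure can reach.

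## VI. Conclusions

We have extended the NR EFT of DM-electron interactions to interacting electrons. Eqs. (9) and (10) give the amplitude for any Dirac structure, in any static background, through the first relativistic correction.

For axial-vector and EDM absorption the extension changes the leading-order answer. The spin torque adds a non-negative term that the eight-operator calculation omits, and this term dominates for the outer $p$ shells considered here. For pseudoscalar and MDM absorption, interactions replace the optical conductivity by the spin conductivity.

The derivation assumes fixed nuclei and $Z\alpha\ll1$, and it omits radiative corrections. The xenon and argon numbers are estimates, and we have not computed rates for crystals. Updated experimental limits require Eq. (20) with all-electron orbitals, and a triplet-channel calculation of $\varepsilon_s$.

## Appendix A: A Check From The Dirac Equation

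The one-body torque can be derived without a field redefinition. For a Dirac eigenstate in a potential $w$,

$$
\chi=\kappa_E\,\boldsymbol\sigma\cdot\mathbf p\,\varphi,\qquad H_E\varphi=E\varphi,\qquad H_E=(\boldsymbol\sigma\cdot\mathbf p)\,\kappa_E\,(\boldsymbol\sigma\cdot\mathbf p)+w,
$$

where $\kappa_E=(2m+E-w)^{-1}$. It follows exactly that

$$
\omega\,\langle\varphi_F|\boldsymbol\sigma|\varphi_I\rangle=\langle\varphi_F|H_{E_F}\boldsymbol\sigma-\boldsymbol\sigma H_{E_I}|\varphi_I\rangle .
$$

Through order $m^{-2}$,

$$
H_E=\frac{p^2}{2m}+w+\frac{\mathbf p\cdot w\,\mathbf p-Ep^2}{4m^2}+\boldsymbol\sigma\cdot\mathbf h .
$$

Only the last two terms, $-Ep^2/4m^2$ and $\boldsymbol\sigma\cdot\mathbf h$, survive in the difference. Hence

$$
\langle\varphi_F|\boldsymbol\sigma|\varphi_I\rangle=\Big\langle-\frac{p^2\boldsymbol\sigma}{4m^2}-\frac{2i}{\omega}\mathbf h\times\boldsymbol\sigma\Big\rangle,\qquad
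\langle\chi_F|\boldsymbol\sigma|\chi_I\rangle=\Big\langle\frac{2\mathbf p(\boldsymbol\sigma\cdot\mathbf p)-p^2\boldsymbol\sigma}{4m^2}\Big\rangle .
$$

The axial current is the sum of these and the EDM operator is their difference. Both agree with Table I.

## Appendix B: Coulomb Matrix Elements

Lengths are in units of $1/Z\alpha m$ and energies in units of $(Z\alpha)^2m$. Each $\mathcal S$ carries an overall factor $(Z\alpha)^4$, after which $\xi=1/2r^3$. The energy-normalized threshold states are $u_{0l}=\sqrt{2r}\,J_{2l+1}(\sqrt{8r})$.

*The L Shell*

The bound states are $u_{2s}=(r-r^2/2){\rm e}^{-r/2}/\sqrt2$ and $u_{2p}=r^2{\rm e}^{-r/2}/\sqrt{24}$, and $\omega=1/8$. Integrating the Bessel series term by term,

$$
\mathcal I_{s,l}\equiv\int_0^\infty r^s{\rm e}^{-r/2}u_{0l}\,dr=2^{s+2l+3}\sum_{k\ge0}\frac{(-4)^k\,(k+s+l+1)!}{k!\,(k+2l+1)!}.
$$

Let $t_{l'l}$ be the radial element of $p^ap^c$. For $l'=l$ it is the element of $p^2$, which equals that of $2/r$ by orthogonality. For $l'=l+2$ it is, up to a sign, the element of $(\partial_r-\frac{l+2}{r})(\partial_r-\frac{l+1}{r})$. Then

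$$
\begin{aligned}
t_{00}&=\sqrt2\left(\mathcal I_{0,0}-\tfrac12\mathcal I_{1,0}\right)=24\sqrt2\,{\rm e}^{-4},\\
t_{20}&=\left(\mathcal I_{0,2}+\tfrac12\mathcal I_{1,2}-\tfrac18\mathcal I_{2,2}\right)/\sqrt2=(3-135\,{\rm e}^{-4})/\sqrt2,\\
t_{11}&=2\,\mathcal I_{1,1}/\sqrt{24}=128\,{\rm e}^{-4}/\sqrt{24},\\
t_{31}&=\left(\tfrac12\mathcal I_{1,3}+\tfrac14\mathcal I_{2,3}\right)/\sqrt{24}=(15-643\,{\rm e}^{-4})/\sqrt{24},\\
\xi_{0,2p}&=\mathcal I_{-1,1}/(2\sqrt{24})=(1+3\,{\rm e}^{-4})/(4\sqrt{24}).
\end{aligned}
$$

The angular weight of $Q^{ac}$, summed over $a$, $c$ and magnetic quantum numbers, is

$$
\tfrac23(2l+1)(2l'+1)\begin{pmatrix}l&2&l'\\0&0&0\end{pmatrix}^2 .
$$

It equals $\frac23$, $\frac45$ and $\frac65$ for $s\to d$, $p\to p$ and $p\to f$. Including two spin states,

$$
\mathcal S_Q=\frac{t_{20}^2}{9}+\frac{2t_{11}^2+3t_{31}^2}{15},\qquad
\mathcal S_0=\frac{t_{00}^2+3t_{11}^2}{18},\qquad
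\mathcal S_\tau=512\,\xi_{0,2p}^2 ,
$$

which is Eq. (22).

*Outer Shells*

Write $u_0=u_{01}$. From $\int_0^\infty J_3^2(x)\,x^{-3}dx=1/96$ we have $\int u_0^2\,dr/r^3=1/3$. With the standard Coulomb normalizations [10], $n^{3/2}u_n\to u_0$ as $n\to\infty$ and $u_\epsilon\to u_0$ as $\epsilon\to0$. The convergence is uniform on compact sets, together with derivatives. We need it in the norm of $L^2(dr/r^3)$.

For bound states, $n^3\int u_n^2\,dr/r^3=1/3$ exactly [10]. Pointwise convergence with equal norms implies convergence in norm.

For the continuum, $u_\epsilon''=-k^2u_\epsilon$ with $k^2=2\epsilon+2/r-2/r^2$. On $r\ge2$ the function $k^2$ decreases and $k^2\ge1/r$. There

$$
\left(k^2u_\epsilon^2+u_\epsilon'^2\right)'=(k^2)'\,u_\epsilon^2\le0 ,
$$

so $u_\epsilon^2\le Cr$ with $C$ independent of small $\epsilon$. On $r\le2$ we have $|u_\epsilon|\le C'r^2$. Dominated convergence then gives convergence in norm.

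It follows that $\xi_{\epsilon n}^2=[1+o(1)]/(36n^3)$, uniformly for $0\le\epsilon\le I_n=1/2n^2$. Integrating Eq. (21) gives the first part of Eq. (23).

For the second part, use closure and $\sum_{ac}(p^ap^c-\delta^{ac}p^2)^2=2p^4$. For six electrons,

$$
\int(\mathcal S_Q+4\mathcal S_0)\,d\omega\le\frac13\cdot6\cdot\frac{2\langle p^4\rangle}{4}=\langle p^4\rangle=\frac{8}{3n^3}-\frac3{n^4}.
$$
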